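\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\bN}{\mathbf N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bq}{\mathbf q}
\newcommand{\bA}{\mathbf A}
\newcommand{\bK}{\mathbf K}
\newcommand{\bphi}{\bm\varphi}
\newcommand{\btau}{\bm\tau}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbF}{\mathbb F}

\begin{document}

\title[Well-posedness for heat-conducting fluid-shell interactions]{A short proof of local well-posedness for heat-conducting compressible fluid-shell interactions}
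\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Breit and Ngougoue Ngougoue on local existence and uniqueness of strong solutions for a Navier--Stokes--Fourier fluid enclosed by a viscoelastic shell. In Lagrangian coordinates the density is explicit, and the remaining equations are a perturbation of three uncoupled linear parabolic problems. The perturbation is controlled by Moser's inequalities in one function algebra, and a single contraction yields the solution. The argument also shows that the compatibility conditions on the data are necessary.
\end{abstract}

\maketitle

\section{Introduction}

A viscous gas enclosed by a thin elastic wall exerts a force on the wall, and the wall in turn determines the region filled by the gas. Breit and Ngougoue Ngougoue \cite[Theorem 2.1]{BN} proved that this free boundary problem has a unique strong solution for a short time when the gas conducts heat and the wall is a viscoelastic shell over a curved reference surface. We give a simpler proof of their theorem, in the same function spaces.

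\subsection{The fluid-structure interaction problem}
Let $I=(0,T)$, let $\omega$ be a flat two-dimensional torus, and let $\bphi:\omega\to\partial\Omega$ parametrise the boundary of a reference domain $\Omega\subset\R^3$ with outer unit normal $\bn$. A displacement $\eta:I\times\omega\to\R$ moves the boundary to $\bphi_\eta=\bphi+\eta\bn$. The deformed surface encloses a domain $\Omega_{\eta(t)}$, and we set $Q_\eta=\{(t,x):t\in I,\ x\in\Omega_{\eta(t)}\}$. The density $\rho$, velocity $\bv$ and temperature $\vartheta$ satisfy
\begin{equation}\label{eq:fluid}
\left\{\begin{aligned}
\partial_t\rho+\Div(\rho\bv)&=0,\\
\partial_t(\rho\bv)+\Div(\rho\bv\otimes\bv)&=\Div\btau,\\
c_v\partial_t(\rho\vartheta)+c_v\Div(\rho\vartheta\bv)&=\kappa\Delta\vartheta+\btau:\nabla\bv
\end{aligned}\right.\qquad\text{in }Q_\eta,
\end{equation}
where
\[
\btau=\mathbb S(\nabla\bv)-\rho\vartheta\,\mathbb I,\qquad
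\mathbb S(M)=\mu(M+M^\top)+\lambda(\operatorname{tr}M)\mathbb I .
\]
The constants obey $c_v,\kappa,\mu>0$ and $\lambda+\frac23\mu\ge0$. On $I\times\omega$ we have the shell equation and the boundary conditions
\begin{gather}
\partial_t^2\eta-\partial_t\Delta_y\eta+\Delta_y^2\eta=-\bn\cdot(\btau\circ\bphi_\eta)\bN_\eta,\label{eq:shell}\\
\bv\circ\bphi_\eta=(\partial_t\eta)\bn,\qquad(\nabla\vartheta\circ\bphi_\eta)\cdot\bN_\eta=0.\label{eq:bc}
\end{gather}
Here $\bN_\eta=\partial_1\bphi_\eta\times\partial_2\bphi_\eta$ is the outer unit normal of $\Omega_\eta$ times the surface element, written $\bn_\eta\det(\nabla_y\bphi_\eta)$ in \cite{BN}. The initial conditions are
\begin{equation}\label{eq:ic}
(\rho,\bv,\vartheta,\eta,\partial_t\eta)|_{t=0}=(\rho_0,\bv_0,\vartheta_0,\eta_0,\eta_*).
\end{equation}

\subsection{The state of the art}
\textbf{Isentropic fluids:}
Weak solutions for shells were constructed in \cite{BS1}. Local strong solutions are known for a damped beam \cite{Mi}, for a wall governed by a wave equation \cite{MRT}, for a damped plate with Navier slip \cite{BDN}, and for a viscoelastic shell \cite{Ng}.

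\textbf{Heat-conducting fluids:}
Weak solutions for shells were obtained in \cite{BS2}. Maity and Takahashi \cite{MT} constructed strong solutions for a flat damped plate in second order $L^p$--$L^q$ spaces. The theorem of \cite{BN} concerns curved shells and fourth order $L^2$ spaces. Its proof treats a continuity, a momentum-structure and an internal energy subproblem in Hanzawa coordinates. The first two are taken from \cite{Ng}, and the last two each need a fixed point argument. A further contraction, in a weaker norm, couples the three. The paper \cite{BN} also contains results on conditional regularity, which we do not discuss.

\subsection{Main result}
Theorem \ref{thm:main} is the well-posedness theorem of \cite{BN}, with the conditions on the data made explicit. Our proof rests on three observations.
\begin{itemize}
\item Fluid particles on the wall move with the shell. So the Lagrangian flow fixes the domain and also solves the continuity equation.
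\item Both couplings between fluid and shell have half a derivative to spare. So the linear problem can be taken to be diagonal.
\item All nonlinear terms are built from two fluxes, which lie in the algebra $L^2_tH^3_x\cap L^2_xH^{3/2}_t$. Moser's inequalities, applied in $x$ and in $t$ separately, estimate them all at once.
\end{itemize}
No transport estimate, coupled linear theory or weaker norm is needed, and no result of \cite{BN} or \cite{Ng} is used.

The closest earlier argument is that of Maity and Takahashi \cite{MT}. From it we take the composition of a fixed geometric map with the Lagrangian flow, and the idea of decoupling the linear problem. Lagrangian coordinates for viscous compressible flow go back to Nash \cite{Na}; Danchin \cite{Da} combined them with algebra estimates to obtain a contraction in the solution norm. Reducing a parabolic problem to zero initial data and solving it by Laplace transform is the classical method of \cite{AV,LM}. The parabolic nature of the damped shell equation is also well known \cite{CT}. Our contribution is the arrangement of these tools which reduces the nonlinear analysis to the few lines of Lemma \ref{lem:nonlinear}.

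\section{Mathematical framework and main result}

\subsection{Geometric framework}
As in \cite{BN}, the domain $\Omega$ is bounded and $\bphi$ is a smooth diffeomorphism of $\omega$ onto $\Gamma=\partial\Omega$. (Only finitely many derivatives of $\bphi$ are used.) We identify $\Gamma$ with $\omega$ and write $\partial_1\bphi\times\partial_2\bphi=a\bn$, where $a>0$. The number $L>0$ is such that $(y,s)\mapsto\bphi(y)+s\bn(y)$ is a diffeomorphism of $\omega\times(-L,L)$ onto a neighbourhood of $\Gamma$.

Let $\eta$ be of class $C^1$ with $\sup|\eta|<L$. Choose $\phi\in C_c^\infty(-L,L)$ with $\phi(0)=1$ and $\sup|\phi'|\,\sup|\eta|<1$. The Hanzawa transform is given by
\[
\Psi_\eta\big(\bphi(y)+s\bn(y)\big)=\bphi(y)+\big(s+\eta(y)\phi(s)\big)\bn(y),
\]
and by the identity outside this neighbourhood. It is an orientation preserving diffeomorphism of $\R^3$ with the Sobolev regularity of $\eta$. It maps $\Omega$ onto $\Omega_\eta$ and equals $\bphi_\eta$ on $\Gamma$. Since $\Omega_\eta$ is the only bounded component of $\R^3\setminus\bphi_\eta(\omega)$, we have:
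\begin{equation}\label{eq:image}
\text{every embedding of $\overline\Omega$ in $\R^3$ that equals $\bphi_\eta$ on $\Gamma$ maps $\Omega$ onto $\Omega_\eta$.}
\end{equation}

\subsection{Local strong solutions}
We write $H^s=W^{s,2}$. On the moving domain, $f\in W^{j,p}(I;H^k(\Omega_\eta))$ means that the distributional derivatives $\partial_t^i\nabla^lf$ on $Q_\eta$, for $i\le j$ and $l\le k$, have $L^2(\Omega_{\eta(t)})$-norms in $L^p(I)$. By Lemma \ref{lem:chart} and the chain rule, pulling back by $\Psi_\eta$ would define the same classes below.

\begin{definition}\label{def:strong}
A \emph{strong solution} on $I$ is a quadruple $(\rho,\bv,\vartheta,\eta)$ with $\sup|\eta|<L$ and
\begin{align*}
\rho&\in L^\infty(I;H^3(\Omega_\eta))\cap W^{1,\infty}(I;H^2(\Omega_\eta)),\\
\bv,\vartheta&\in\mathcal V_\eta:=L^2(I;H^4(\Omega_\eta))\cap W^{2,2}(I;L^2(\Omega_\eta)),\\
\eta&\in L^2(I;H^6(\omega))\cap W^{3,2}(I;L^2(\omega))\cap W^{2,\infty}(I;H^1(\omega)),\\
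\partial_t\eta&\in L^\infty(I;H^3(\omega))\cap L^2(I;H^4(\omega)),
\end{align*}
which satisfies \eqref{eq:fluid}--\eqref{eq:ic} almost everywhere, with boundary and initial values taken as traces.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\label{eq:data}
\begin{gathered}
\rho_0,\bv_0,\vartheta_0\in H^3(\Omega_{\eta_0}),\qquad\eta_0\in H^5(\omega),\qquad\eta_*\in H^3(\omega),\\
\|\eta_0\|_{L^\infty(\omega)}<L,\qquad\bv_0\circ\bphi_{\eta_0}=\eta_*\bn,
\end{gathered}
\end{equation}
and that $\inf\rho_0>0$. Put
\[
\btau_0=\mathbb S(\nabla\bv_0)-\rho_0\vartheta_0\mathbb I,\qquad
\eta_2=\Delta_y\eta_*-\Delta_y^2\eta_0-\bn\cdot(\btau_0\circ\bphi_{\eta_0})\bN_{\eta_0}.
\]
If the compatibility conditions
\begin{equation}\label{eq:cc}
(\nabla\vartheta_0\circ\bphi_{\eta_0})\cdot\bN_{\eta_0}=0,\qquad
(\rho_0^{-1}\Div\btau_0)\circ\bphi_{\eta_0}=\eta_2\bn\qquad\text{on }\omega
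\end{equation}
hold, then there is $T_*>0$ such that \eqref{eq:fluid}--\eqref{eq:ic} has a unique strong solution on $(0,T_*)$. If they fail, there is no strong solution on any interval $(0,T)$.
\end{theorem}

\begin{remark}
The statement of \cite[Theorem 2.1]{BN} lists only \eqref{eq:data}. Its proof divides by $\rho_0$ and assumes the compatibility conditions; see Proposition 3.1 and Sections 3.3--3.4 there. Neither assumption can be omitted. The conditions \eqref{eq:cc} are necessary by the last sentence of the theorem, and they do not follow from \eqref{eq:data}: take $\rho_0=\vartheta_0=1$, $\bv_0=0$ and $\eta_0=\eta_*=0$. Without positivity of the density uniqueness fails, since $(\rho,\bv,\vartheta,\eta)=(0,0,\vartheta(t),0)$ solves the equations for every smooth function $\vartheta(t)$.
\end{remark}

\subsection{Function spaces}
For an interval $K$ and $D\in\{\Omega,\Gamma\}$ let
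\[
\cH^s(K\times D)=L^2(K;H^s(D))\cap H^{s/2}(K;L^2(D)).
\]
We use the following standard facts \cite[Chapter 1, \S\S2, 3, 11 and Chapter 4, \S2]{LM}.
\begin{itemize}
\item[(F1)] The maps $\nabla:\cH^{s+1}\to\cH^s$ and $\partial_t:\cH^{s+2}\to\cH^s$ are bounded for $s\ge0$, and $\|f\|_{\cH^r}\le C\|f\|_{\cH^0}^{1-r/s}\|f\|_{\cH^s}^{r/s}$ for $0<r<s$. If $s>1$, then $\cH^s$ embeds in the bounded continuous functions on $\overline K$ with values in $H^{s-1}(D)$. In particular $\cH^s\subset L^\infty$ for $s>5/2$.
\item[(F2)] For $s>1/2$ the trace $\cH^s(K\times\Omega)\to\cH^{s-1/2}(K\times\Gamma)$ is bounded and has a bounded right inverse.
\item[(F3)] For $k\in\mathbb N$ the map $f\mapsto(\partial_t^jf(0))_{0\le j<k}$ sends $\cH^{2k}(\R\times D)$ onto $\prod_{0\le j<k}H^{2k-2j-1}(D)$.
\item[(F4)] Suppose that $s$ is not an odd integer, $f\in\cH^s((0,T)\times D)$, and $\partial_t^jf(0)=0$ for $0\le j<(s-1)/2$. Then the extension of $f$ by zero lies in $\cH^s((-1,T)\times D)$.
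\end{itemize}
For $0<T\le1$ we set $\cH^s_T(D)=\cH^s((-1,T)\times D)$. Its norm $\|f\|_s$ is the infimum of the norms of all extensions of $f$ to $\R\times D$, so it is nondecreasing in $T$. The closed subspace of functions vanishing for $t<0$ is denoted by ${}_0\cH^s_T(D)$. The interval $(-1,T)$ has length between $1$ and $2$. Therefore \emph{the constants in the embedding, trace, interpolation and product inequalities on it do not depend on $T$}.

\begin{lemma}\label{lem:calculus}
The following hold uniformly in $T\in(0,1]$.
\begin{itemize}
\item[(a)] The space $\cH^3_T(\Omega)$ is an algebra, and
\begin{equation}\label{eq:moser}
\|fg\|_3\le C\big(\|f\|_{L^\infty}\|g\|_3+\|f\|_3\|g\|_{L^\infty}\big).
\end{equation}
For $G\in C^\infty(\R^d)$, the map $f\mapsto G(f)$ into $\cH^3_T(\Omega)$ is bounded and Lipschitz on bounded subsets of $\cH^3_T(\Omega)^d$.
\item[(b)] If $f\in{}_0\cH^s_T(D)$ and $2\le s\le4$, then $\|f\|_{s-1/4}\le CT^{1/16}\|f\|_s$. In particular $\|f\|_{L^\infty}\le CT^{1/16}\|f\|_3$ for $f\in{}_0\cH^3_T(\Omega)$.
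\item[(c)] If $f\in\cH^4_T(\Omega)$, then $\|\int_0^t\nabla f\|_3\le C\|f\|_4$. If $f\in{}_0\cH^4_T(\Omega)$, then $C$ may be replaced by $CT^{1/16}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On an interval or a bounded smooth domain, and for $r>0$, Moser's inequalities state that
\[
\|fg\|_{H^r}\le C\big(\|f\|_{L^\infty}\|g\|_{H^r}+\|f\|_{H^r}\|g\|_{L^\infty}\big),\qquad
\|G(f)\|_{H^r}\le C(G,\|f\|_{L^\infty})(1+\|f\|_{H^r});
\]
see \cite[\S3.1]{Ta} or \cite[\S2.8]{BCD}, combined with an extension operator. By Fubini's theorem $\cH^3_T(\Omega)=L^2_tH^3_x\cap L^2_xH^{3/2}_t$. Apply the inequalities in $x$ with $r=3$ and in $t$ with $r=3/2$, then square and integrate in the other variable. Since $\cH^3_T\subset L^\infty$, this proves \eqref{eq:moser} and the boundedness of $G$. The Lipschitz bound follows from $G(f)-G(g)=\int_0^1DG(g+\sigma(f-g))\,d\sigma\,(f-g)$.

(b) We have $\|f\|_0\le CT\|\partial_tf\|_0\le CT\|f\|_s$. Now interpolate.

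(c) Let $g=\int_0^t\nabla f$. Then $\|g\|_{L^2H^3}\le C\|f\|_4$, with an extra factor $T$ if $f$ vanishes for $t<0$. Moreover $\|g\|_{H^{3/2}L^2}\le C\|\nabla f\|_{H^{1/2}L^2}\le C\|f\|_2$, and (b) applies.
\end{proof}

\section{Local well-posedness}

Throughout this section the data satisfy \eqref{eq:data} and $\inf\rho_0>0$.

\subsection{The Lagrangian problem}
By (F1), the regularity required of $\eta$ in Definition \ref{def:strong} is equivalent to $\eta\in\cH^6(I\times\omega)$. Let $\eta$ be such a function, with $\sup|\eta|<L$. Then $\eta$ is $C^1$, and $Q_\eta$ is a bounded Lipschitz domain in $\R^4$. Put $Q=I\times\Omega$. We call $Y\in L^\infty(I;H^4(\Omega))\cap W^{2,4}(Q)$ a \emph{chart} if $(t,x)\mapsto(t,Y(t,x))$ is a bi-Lipschitz map of $Q$ onto $Q_\eta$. By (F1), $\Psi_\eta$ is a chart. We write $f\circ Y$ for $f(t,Y(t,x))$.

\begin{lemma}\label{lem:chart}
Let $Y$ be a chart. For $k=0,\dots,4$, composition with $Y(t)$ is an isomorphism from $H^k(\Omega_{\eta(t)})$ onto $H^k(\Omega)$, uniformly in $t$. Moreover $\mathcal V_\eta\subset H^2(Q_\eta)$, and $f\in\mathcal V_\eta$ if and only if $f\circ Y\in\cH^4(Q)$.
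\end{lemma}

\begin{proof}
We have $\nabla(f\circ Y)=(\nabla Y)^\top(\nabla f)\circ Y$. The matrices $(\nabla Y)^{\pm1}$ are bounded in $H^3(\Omega)$, so they are multipliers on $H^j(\Omega)$ for $j\le3$. The first claim follows by induction on $k$. Likewise, the space-time Jacobian matrix and its inverse lie in $L^\infty\cap W^{1,4}(Q)$. They are multipliers on $H^1(Q)$, because $H^1(Q)\subset L^4(Q)$. Hence $f\in H^2(Q_\eta)$ if and only if $f\circ Y\in H^2(Q)$.

Since $\cH^4(Q)=L^2(I;H^4(\Omega))\cap H^2(Q)$, it remains to prove that $\partial_t\partial_if\in L^2(Q_\eta)$ for $f\in\mathcal V_\eta$. This distribution lies in $H^{-1}(Q_\eta)$, and so do its first derivatives $\partial_i(\partial_t^2f)$ and $\partial_t(\partial_i\partial_jf)$. On a bounded Lipschitz domain every such distribution lies in $L^2$, by the lemma of J.-L.~Lions \cite{ACM}.
\end{proof}

Fix $X_0=\Psi_{\eta_0}|_\Omega\in H^5(\Omega)$ and put
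\[
F_0=\nabla X_0,\qquad m=(\det F_0)\,\rho_0\circ X_0,\qquad\bu_0=\bv_0\circ X_0,\qquad\theta_0=\vartheta_0\circ X_0 .
\]
Then $m,\bu_0,\theta_0\in H^3(\Omega)$ and $\inf m>0$. The new unknown is $U=(\bu,\theta,\eta)$. It determines
\[
X=X_0+\int_0^t\bu,\qquad F=\nabla X,\qquad J=\det F,
\]
and the two fluxes
\[
P=\bA(F)\nabla\bu-m\theta F^{-\top},\qquad\bq=\bK(F)\nabla\theta,
\]
where $\bA(F)M=(\det F)\,\mathbb S(MF^{-1})F^{-\top}$ and $\bK(F)=\kappa(\det F)F^{-1}F^{-\top}$. Define
\[
\cN(U)=\begin{pmatrix}
m\partial_t\bu-\Div P\\
\bu|_\Gamma-(\partial_t\eta)\bn\\
c_vm\partial_t\theta-\Div\bq-P:\nabla\bu\\
\bq|_\Gamma\cdot\bn\\
\partial_t^2\eta-\partial_t\Delta_y\eta+\Delta_y^2\eta+a\,\bn\cdot P|_\Gamma\bn
\end{pmatrix}.
\]
A \emph{Lagrangian solution} on $I$ is a triple $U\in\cH^4(Q)^3\times\cH^4(Q)\times\cH^6(I\times\omega)$ such that $\sup|\eta|<L$, the map $X$ is a chart, $\cN(U)=0$, and
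\begin{equation}\label{eq:jet0}
(\bu,\theta,\eta,\partial_t\eta)(0)=(\bu_0,\theta_0,\eta_0,\eta_*).
\end{equation}

\begin{proposition}\label{prop:equiv}
If $U$ is a Lagrangian solution, then $(\rho,\bv,\vartheta)\circ X=(m/J,\bu,\theta)$ defines a strong solution. Every strong solution arises in this way.
\end{proposition}

\begin{proof}
We first compare the equations. Suppose that $X$ is a chart with $X(0)=X_0$, $\partial_tX=\bv\circ X$ and $X|_\Gamma=\bphi_\eta$. Let $(\bu,\theta)=(\bv,\vartheta)\circ X$. Then
\[
\partial_t(f\circ X)=(\partial_tf+\bv\cdot\nabla f)\circ X,\qquad\partial_tJ=J(\Div\bv)\circ X.
\]
So for Lipschitz $\rho$, the continuity equation with its initial condition is equivalent to $J\,\rho\circ X=m$. Given this, $P=J(\btau\circ X)F^{-\top}$ and $\bq=\kappa JF^{-1}(\nabla\vartheta)\circ X$. Piola's identity $\Div(JF^{-\top})=0$ and the chain rule give
\[
\Div P=J(\Div\btau)\circ X,\qquad\Div\bq=\kappa J(\Delta\vartheta)\circ X,\qquad P:\nabla\bu=J(\btau:\nabla\bv)\circ X .
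\]
On $\Gamma$ we have $\bN_\eta=F\partial_1\bphi\times F\partial_2\bphi=aJF^{-\top}\bn$. Hence the remaining equations in \eqref{eq:fluid}--\eqref{eq:bc} are equivalent to $\cN(U)=0$.

Let $U$ be a Lagrangian solution. Integrating the second equation in time gives $X|_\Gamma=\bphi_\eta$. The function $m/J$ is Lipschitz on $Q$, so the comparison applies. By Lemma \ref{lem:chart} we have $\bv,\vartheta\in\mathcal V_\eta$ and $\rho,\bv\in L^\infty(I;H^3(\Omega_\eta))$. Therefore $\partial_t\rho=-\Div(\rho\bv)\in L^\infty(I;H^2(\Omega_\eta))$, and we have a strong solution.

Conversely, take a strong solution. Its density is Lipschitz, and $\bv\circ\Psi_\eta\in\cH^4(Q)$ by Lemma \ref{lem:chart}. Extend this function in $x$ and compose with $\Psi_\eta^{-1}$. This extends $\bv$ to a vector field in $L^2(I;H^4(\R^3))\cap L^\infty(I;H^3(\R^3))$. The flow $\Phi_t$ of a field in $L^1(I;H^4(\R^3))$ consists of diffeomorphisms with $\Phi-\mathrm{id}\in C(\overline I;H^4(\R^3))$; see \cite[Section 4]{BV}. Put $X(t)=\Phi_t\circ X_0$.

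By \eqref{eq:bc} the curves $t\mapsto\bphi_\eta(t,y)$ are trajectories. Thus $X|_\Gamma=\bphi_\eta$, and $X(t,\Omega)=\Omega_{\eta(t)}$ by \eqref{eq:image}. The field and its gradient are bounded, so $(t,x)\mapsto(t,X(t,x))$ is bi-Lipschitz. Finally, $\nabla^2X$ is bounded, and $\partial_tX=\bv\circ X\in W^{1,4}(Q)$ because $\bv\in H^2(Q_\eta)\subset W^{1,4}(Q_\eta)$. So $X$ is a chart. Lemma \ref{lem:chart} and the comparison show that $(\bv\circ X,\vartheta\circ X,\eta)$ is a Lagrangian solution.
\end{proof}

Let $P_0,\bq_0\in H^2(\Omega)$ be the fluxes formed from $F_0,\bu_0,\theta_0$, and set
\[
\bu_1=m^{-1}\Div P_0,\qquad\theta_1=(c_vm)^{-1}(\Div\bq_0+P_0:\nabla\bu_0).
\]
Then $\bu_1,\theta_1\in H^1(\Omega)$ and $\eta_2\in H^1(\omega)$. By the identities above, \eqref{eq:cc} says that $\bq_0\cdot\bn=0$ and $\bu_1=\eta_2\bn$ on $\Gamma$.

Consider any $U\in\cH^4\times\cH^4\times\cH^6$ satisfying \eqref{eq:jet0}. By (F1), the expressions below are continuous at $t=0$. The components $\cN_1,\cN_3,\cN_5$ of $\cN(U)$ vanish there exactly when
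\begin{equation}\label{eq:jet1}
(\partial_t\bu,\partial_t\theta,\partial_t^2\eta)(0)=(\bu_1,\theta_1,\eta_2).
\end{equation}
In that case
\begin{equation}\label{eq:residual}
\cN_2(0)=0,\qquad\partial_t\cN_2(0)=\bu_1|_\Gamma-\eta_2\bn,\qquad\cN_4(0)=\bq_0|_\Gamma\cdot\bn .
\end{equation}
Hence every Lagrangian solution satisfies \eqref{eq:jet1}, and its existence forces \eqref{eq:cc}. With Proposition \ref{prop:equiv}, this proves the last sentence of Theorem \ref{thm:main}. From now on we assume \eqref{eq:cc}.

\subsection{The linear subproblems}
Let
\begin{align*}
\bbE_T&=\cH^4_T(\Omega)^3\times\cH^4_T(\Omega)\times\cH^6_T(\Gamma),\\
\bbF_T&=\cH^2_T(\Omega)^3\times\cH^{7/2}_T(\Gamma)^3\times\cH^2_T(\Omega)\times\cH^{5/2}_T(\Gamma)\times\cH^2_T(\Gamma).
\end{align*}
The subspaces of functions vanishing for $t<0$ are ${}_0\bbE_T$ and ${}_0\bbF_T$. With $\bA_0=\bA(F_0)$ and $\bK_0=\bK(F_0)$, define the bounded operator $\cL:\bbE_T\to\bbF_T$ by
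\[
\cL U=\begin{pmatrix}
m\partial_t\bu-\Div(\bA_0\nabla\bu)\\
\bu|_\Gamma\\
c_vm\partial_t\theta-\Div(\bK_0\nabla\theta)\\
(\bK_0\nabla\theta)|_\Gamma\cdot\bn\\
\partial_t^2\eta-\partial_t\Delta_y\eta+\Delta_y^2\eta
\end{pmatrix}.
\]
It consists of a Dirichlet problem for $\bu$, a Neumann problem for $\theta$ and an equation for $\eta$, with no coupling.

\begin{proposition}\label{prop:linear}
The operator $\cL:{}_0\bbE_T\to{}_0\bbF_T$ is an isomorphism, and $\|\cL^{-1}\|\le C_0$ with $C_0$ independent of $T\in(0,1]$.
\end{proposition}

\begin{proof}
We treat the two fluid problems together. Let $(A,V)$ be $(\bA_0,H^1_0(\Omega)^3)$ or $(\bK_0,H^1(\Omega))$, and absorb $c_v$ into $m$ in the second case. Then $A\in H^4(\Omega)\subset C^{1,1}(\overline\Omega)$. The form $b(w,\psi)=\int_\Omega A\nabla w:\nabla\overline\psi$ is Hermitian, and $b(w,w)\ge c\|\nabla w\|_{L^2}^2$ on $V$. This is clear for $\bK_0$. For $\bA_0$, put $\tilde w=w\circ X_0^{-1}$. Changing variables and integrating by parts gives
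\[
b(w,w)=\int_{\Omega_{\eta_0}}\mu|\nabla\tilde w|^2+(\lambda+\mu)|\Div\tilde w|^2,
\]
and $\lambda+\mu>0$. In particular both operators are strongly elliptic.

\medskip\noindent\textbf{Step 1:} Elliptic regularity.
Suppose that $w\in V$ satisfies $b(w,\psi)=\int_\Omega f\cdot\overline\psi+\int_\Gamma h\overline\psi$ for all $\psi\in V$, with $h=0$ in the Dirichlet case. We claim that, for $k=0,1,2$, finiteness of the right-hand side below implies $w\in H^{k+2}$ and
\begin{equation}\label{eq:elliptic}
\|w\|_{H^{k+2}}\le C\big(\|f\|_{H^k}+\|h\|_{H^{k+1/2}(\Gamma)}+\|w\|_{H^1}\big).
\end{equation}
For coercive problems on smooth domains with $C^{k,1}$ coefficients this is classical \cite[Theorem 4.18]{Mc}. That covers $k=0,1$.

Let $k=2$, so that $w\in H^3$ already. Let $Z$ be a smooth vector field on $\overline\Omega$ tangent to $\Gamma$. Then $Zw\in H^2\cap V$ solves the same problem with data $Zf$ and $Zh$ plus commutator terms. Since $A\in H^4$, these terms are bounded in $H^1(\Omega)$ and $H^{3/2}(\Gamma)$ by $C\|w\|_{H^3}$. The case $k=1$ now bounds $Zw$ in $H^3$. Near $\Gamma$, ellipticity allows us to solve the equation for the second normal derivative of $w$, which is therefore bounded in $H^2$. This proves \eqref{eq:elliptic}.

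\medskip\noindent\textbf{Step 2:} Resolvent estimates.
Let $\operatorname{Re}z=1$, $f\in H^2(\Omega)$ and $h\in H^{5/2}(\Gamma)$, again with $h=0$ in the Dirichlet case. By the Lax--Milgram lemma there is a unique $w\in V$ with
\[
z\int_\Omega mw\cdot\overline\psi+b(w,\psi)=\int_\Omega f\cdot\overline\psi+\int_\Gamma h\overline\psi\qquad(\psi\in V).
\]
Take $\psi=w$ and absolute values. Using $\|w\|_{L^2(\Gamma)}^2\le C\|w\|_{L^2}\|w\|_{H^1}$, we obtain
\[
|z|^{1/2}\|w\|_{L^2}+\|w\|_{H^1}\le C\big(|z|^{-1/2}\|f\|_{L^2}+|z|^{-1/4}\|h\|_{L^2(\Gamma)}\big).
\]
Multiplied by $|z|^{3/2}$, this bounds $|z|^2\|w\|_{L^2}$. Next apply \eqref{eq:elliptic} with source $f-zmw$, first for $k=0$ and then for $k=2$. Absorb the term $|z|\|w\|_{H^2}\le C(|z|^2\|w\|_{L^2})^{1/2}\|w\|_{H^4}^{1/2}$ by Young's inequality. The result is
\begin{equation}\label{eq:resolvent}
|z|^2\|w\|_{L^2}+\|w\|_{H^4}\le C\big(|z|\|f\|_{L^2}+\|f\|_{H^2}+|z|^{5/4}\|h\|_{L^2(\Gamma)}+\|h\|_{H^{5/2}(\Gamma)}\big).
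\end{equation}
For the shell we use Fourier series on $\omega$. At frequency $\xi$ the symbol satisfies
\begin{equation}\label{eq:symbol}
\big|z^2+z|\xi|^2+|\xi|^4\big|=\big|z+e^{i\pi/3}|\xi|^2\big|\,\big|z+e^{-i\pi/3}|\xi|^2\big|\ge c\,(|z|+|\xi|^2)^2,
\end{equation}
because the angle between $z$ and $e^{\pm i\pi/3}$ is less than $5\pi/6$.

\medskip\noindent\textbf{Step 3:} Laplace transform.
Extend the given element of ${}_0\bbF_T$ to all $t\in\R$, with support in $0\le t\le2$ and comparable norm. By (F2), the Dirichlet datum is the trace of a function in $\cH^4(\R\times\Omega)$ supported in a fixed bounded time interval. Subtracting it reduces the velocity problem to zero boundary values.

Now take the Laplace transform in $t$ on the line $\operatorname{Re}z=1$. By Plancherel's theorem, $\|e^{-t}f\|_{\cH^s(\R\times D)}^2$ is comparable to the integral of $|z|^s\|\hat f(z)\|_{L^2}^2+\|\hat f(z)\|_{H^s}^2$ over this line. So \eqref{eq:resolvent} and \eqref{eq:symbol} give a solution $U$ on $\R$, with $e^{-t}U$ bounded in $\cH^4\times\cH^4\times\cH^6$ by the norm of the data.

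On any time interval where the original data vanish, the energies
\[
\int_\Omega m|\bu|^2,\qquad\int_\Omega m\theta^2,\qquad\int_\omega|\partial_t\eta|^2+|\Delta_y\eta|^2
\]
are nonincreasing. These energies, and $\eta$ itself, tend to zero as $t\to-\infty$. Hence $U=0$ for $t<0$, and the restriction of $U$ lies in ${}_0\bbE_T$. The same energies show that $\cL$ is injective on ${}_0\bbE_T$.
\end{proof}

\subsection{The nonlinear estimate}
Choose $\delta_0>0$ so small that the maps $X$ with $\|X-X_0\|_{H^4(\Omega)}\le2\delta_0$ have three properties:
\begin{itemize}
\item they are uniformly bi-Lipschitz on $\overline\Omega$;
\item their gradients take values in one compact subset of $\{\det F>0\}$;
\item they satisfy $\|X-X_0\|_{L^\infty}<L-\|\eta_0\|_{L^\infty}$.
\end{itemize}
When working with such maps we may regard $\bA$, $\bK$ and $F\mapsto F^{-\top}$ as smooth compactly supported functions on $\R^{3\times3}$.

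Let $0<\delta\le\delta_0$. By (F3) there is $\bar U=(\bar\bu,\bar\theta,\bar\eta)\in\bbE_1$ satisfying \eqref{eq:jet0} and \eqref{eq:jet1}. After multiplying $\bar\bu$ by a cut-off in time that equals one near $t=0$, we may assume that
\[
\int_{-1}^1\|\bar\bu\|_{H^4(\Omega)}\,dt\le\delta .
\]
Let $\mathcal B_R$ be the closed ball of radius $R$ in ${}_0\bbE_T$. We always take $T$ so small, in terms of $R$ and $\delta$, that
\begin{equation}\label{eq:close}
\sup_{-1<t<T}\|X(t)-X_0\|_{H^4(\Omega)}\le\delta+CT^{1/2}R\le2\delta\qquad\text{for }U\in\bar U+\mathcal B_R .
\end{equation}
By Lemma \ref{lem:calculus}(a),(c), the fluxes $P$ and $\bq$ of such a $U$ belong to $\cH^3_T(\Omega)$. Hence $\cN(U)\in\bbF_T$ by (F1) and (F2). The same holds for $\bar U$ with $T=1$.

\begin{lemma}\label{lem:nonlinear}
For $U,U'\in\bar U+\mathcal B_R$ we have
\[
\|\cN(U)-\cN(U')-\cL(U-U')\|_{\bbF_T}\le(C_1\delta+C_RT^{1/16})\,\|U-U'\|_{\bbE_T}.
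\]
The constant $C_1$ is independent of $\delta$, $\bar U$, $R$ and $T$. The constant $C_R$ is independent of $T$.
\end{lemma}

\begin{proof}
Write $[g]=g(U)-g(U')$; all such differences vanish for $t<0$. Put $d=\|[U]\|_{\bbE_T}$, and let $\varepsilon$ denote any quantity of the form $C_RT^{1/16}$. The functions $F,\theta,\nabla\bu,\nabla\theta$ and their primed versions are bounded in $\cH^3_T$ by $C_R$. By Lemma \ref{lem:calculus}(b),(c),
\[
\|[F]\|_3+\|[\theta]\|_3+\|\nabla[\bu]\|_{L^\infty}+\|\nabla[\theta]\|_{L^\infty}\le\varepsilon d .
\]
Set $\tilde P=P-\bA_0\nabla\bu$ and $\tilde\bq=\bq-\bK_0\nabla\theta$. Then
\[
[\tilde P]=(\bA(F)-\bA_0)\nabla[\bu]+[\bA(F)]\nabla\bu'-m[\theta F^{-\top}].
\]
By Lemma \ref{lem:calculus}(a), the last two terms have $\cH^3_T$-norm at most $\varepsilon d$. In the first term, $\|\bA(F)-\bA_0\|_{L^\infty}\le C\delta$ by \eqref{eq:close}, and $\|\bA(F)-\bA_0\|_3\le C_R$. So \eqref{eq:moser} bounds it by $(C\delta+\varepsilon)d$. The same argument applies to $[\tilde\bq]=(\bK(F)-\bK_0)\nabla[\theta]+[\bK(F)]\nabla\theta'$. Thus
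\begin{equation}\label{eq:flux}
\|[\tilde P]\|_3+\|[\tilde\bq]\|_3\le(C\delta+\varepsilon)d,\qquad\|[P]\|_3+\|[P:\nabla\bu]\|_3\le C_Rd .
\end{equation}
Now
\[
\cN(U)-\cL U=\big(-\Div\tilde P,\ -(\partial_t\eta)\bn,\ -\Div\tilde\bq-P:\nabla\bu,\ \tilde\bq|_\Gamma\cdot\bn,\ a\,\bn\cdot P|_\Gamma\bn\big).
\]
The terms with $\tilde P$ and $\tilde\bq$ are controlled by \eqref{eq:flux}, (F1) and (F2). The other three differences, $[\partial_t\eta]\bn$, $[P:\nabla\bu]$ and $a\,\bn\cdot[P]|_\Gamma\bn$, are bounded by $C_Rd$ in ${}_0\cH^4_T(\Gamma)$, ${}_0\cH^3_T(\Omega)$ and ${}_0\cH^{5/2}_T(\Gamma)$. The norm of $\bbF_T$ measures them only in $\cH^{7/2}_T$, $\cH^2_T$ and $\cH^2_T$. By Lemma \ref{lem:calculus}(b) they contribute at most $\varepsilon d$.
\end{proof}

\subsection{Local strong solutions}
We now complete the proof of Theorem \ref{thm:main}. Fix $\delta=\min\{\delta_0,(4C_0C_1)^{-1}\}$ and a corresponding $\bar U$.

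\medskip\noindent\textbf{Step 1:} The contraction.
By \eqref{eq:jet1}, \eqref{eq:residual} and \eqref{eq:cc}, all components of $\cN(\bar U)$ vanish at $t=0$, and so does the time derivative of the second. These are exactly the conditions in (F4). Hence
\[
\mathcal R:=\mathbf 1_{t>0}\,\cN(\bar U)\in{}_0\bbF_1 .
\]
For $W\in\mathcal B_R$ we have $\cN(\bar U+W)=\cN(\bar U)$ when $t<0$. Therefore
\[
\mathbf 1_{t>0}\,\cN(\bar U+W)=\mathcal R+\cN(\bar U+W)-\cN(\bar U)\in{}_0\bbF_T,
\]
and we can define
\[
\mathcal T(W)=W-\cL^{-1}\big(\mathbf 1_{t>0}\,\cN(\bar U+W)\big).
\]
Then $\mathcal T(W)=W$ if and only if $\cN(\bar U+W)=0$ on $(0,T)$. By Proposition \ref{prop:linear} and Lemma \ref{lem:nonlinear}, the Lipschitz constant of $\mathcal T$ on $\mathcal B_R$ is at most $\frac14+C_0C_RT^{1/16}$. So for every $R$ there is $T_R\in(0,1]$ such that
\begin{equation}\label{eq:contraction}
\mathcal T:\mathcal B_R\to{}_0\bbE_T\quad\text{is $\tfrac12$-Lipschitz whenever }T\le T_R .
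\end{equation}

\medskip\noindent\textbf{Step 2:} Existence.
We have $\|\mathcal T(0)\|_{\bbE_T}\le C_0\|\mathcal R\|_{\bbF_1}$. Take $R=1+2C_0\|\mathcal R\|_{\bbF_1}$ and $T=T_*=T_R$. Then $\mathcal T$ maps $\mathcal B_R$ into itself, so it has a fixed point $W$. The function $U=\bar U+W$ satisfies \eqref{eq:jet0} and solves $\cN(U)=0$ on $(0,T_*)$.

Integrating the second equation gives $X|_\Gamma=\bphi_\eta$. By \eqref{eq:close} and the choice of $\delta_0$, it follows that $\sup|\eta|<L$ and that the maps $X(t)$ are uniformly bi-Lipschitz. By \eqref{eq:image} they map $\Omega$ onto $\Omega_{\eta(t)}$. Since $\partial_tX=\bu\in\cH^4(Q)\subset L^\infty\cap W^{1,4}(Q)$, the map $X$ is a chart. Thus $U$ is a Lagrangian solution, and Proposition \ref{prop:equiv} gives a strong solution.

\medskip\noindent\textbf{Step 3:} Uniqueness.
Take two strong solutions on $(0,T_*)$ with the same data, and let $U,U'$ be their Lagrangian solutions. Both satisfy \eqref{eq:jet0} and \eqref{eq:jet1}. By (F4), the extensions by zero of $U-\bar U$ and $U'-\bar U$ lie in ${}_0\bbE_{T_*}$. Their restrictions therefore lie in $\mathcal B_R$ for some $R$ and all $T\le T_*$. For $T\le\min\{T_*,T_R\}$ both are fixed points of $\mathcal T$, so they coincide by \eqref{eq:contraction}. Hence the two strong solutions agree near $t=0$.

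Suppose that they agree on $[0,t_0]$ with $t_0<T_*$. By (F1) and Lemma \ref{lem:chart}, their common state at $t_0$ satisfies \eqref{eq:data}. Its density is bounded below by a positive constant, because $\rho\circ X=m/J$. It satisfies \eqref{eq:cc}, because a strong solution starts from it. The preceding argument, applied at $t_0$, shows that the solutions agree beyond $t_0$. By continuity they agree on $[0,T_*]$. \qed

\end{document}
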